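\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\les}{\lesssim}
\newcommand{\ve}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title[Modified scattering for the graphene equation]{Global existence and modified scattering for the massless Dirac--Hartree equation of graphene}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
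We study the massless Dirac equation in the plane with the Coulomb self-interaction $|x|^{-1}*|\psi|^2$, a mean-field model of graphene. We prove global existence, the sharp decay $t^{-1/2}$ and modified scattering for small localized data whose angular Fourier modes decay like $\exp(-\mu\log^2|n|)$ for some $\mu>0$. No symmetry or support condition is imposed. The phase correction has a leading term of order $(\log t)^2$ and a second term of order $\log t$, which depends on the distance to the light cone. As a consequence, the $H^1$ norm of every nonzero solution in this class grows like $\log t$, and no phase correction in Fourier space, as used for positive mass, can describe the solution. The proof rests on the null structure of the Dirac projections, which we evaluate in physical space.
\end{abstract}

\maketitle

\section{Introduction}

We consider the massless Dirac--Hartree equation in $\R\times\R^2$:
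\begin{equation}\label{DH}\tag{DH}
\left\{\begin{aligned}
(\p_t+\sigma\cdot\nabla)\psi&=-iV\psi,\qquad V=\lambda\,|x|^{-1}*|\psi|^2,\\
\psi(0)&=\psi_0 .
\end{aligned}\right.
\end{equation}
The spinor $\psi$ takes values in $\C^2$, and $\sigma=(\sigma^1,\sigma^2)$ with
\[
\sigma^1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\sigma^2=\begin{pmatrix}0&-i\\ i&0\end{pmatrix}.
\]
Multiplying $\psi$ by a constant reduces any nonzero real coupling to $\lambda=\pm1$. We treat both signs.

Equation \eqref{DH} describes electrons in graphene near a conical point of the band structure. They move in a plane but interact through the three-dimensional Coulomb law; see \cite{HM,AS}. The charge $\|\psi(t)\|_{L^2}$ is conserved, and it is invariant under the scaling $\psi\mapsto a\psi(at,ax)$. The energy has no sign and gives no a priori bound.

The Dirac projections have the symbols
\[
\Pi_\pm(\xi)=\tfrac12\big(I\pm\sigma\cdot\xi/|\xi|\big),\qquad \Pi_+(\xi)\Pi_-(\xi)=0 .
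\]
We shall mostly evaluate them at the position $x=r(\cos\theta,\sin\theta)$. The range of $\Pi_\pm(x)$ is spanned by $e_\pm(\theta)=2^{-1/2}(1,\pm e^{i\theta})^T$, and we write
\begin{equation}\label{polar}
\psi=r^{-1/2}(u\,e_++v\,e_-).
\end{equation}
Set
\[
\Omega=-i\p_\theta,\qquad \Lambda=\Omega+\tfrac12,\qquad J=\Omega-\operatorname{diag}(0,1).
\]
Up to an additive constant, $J$ is the total angular momentum. It has spectrum $\Z$, commutes with $\sigma\cdot\nabla$, and acts on $u$ and $v$ as $\Omega$. From $\p_1\pm i\p_2=e^{\pm i\theta}(\p_r\mp r^{-1}\Omega)$ we get
\begin{equation}\label{polarD}
\sigma\cdot\nabla\psi=r^{-1/2}\big[(\p_ru-r^{-1}\Lambda v)e_++(-\p_rv+r^{-1}\Lambda u)e_-\big].
\end{equation}
Hence \eqref{DH} becomes a system for an outgoing and an incoming wave:
\begin{equation}\label{system}
(\p_t+\p_r+iV)u=r^{-1}\Lambda v,\qquad (\p_t-\p_r+iV)v=-r^{-1}\Lambda u .
\end{equation}

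The local Cauchy problem for \eqref{DH} was studied by El Hajj and M\'ehats \cite{HM} and by Lee \cite{Lee}. The long-time theory has been developed for positive mass. Following the work on long-range Schr\"odinger equations in \cite{Oz,HN}, Pusateri \cite{Pu} proved modified scattering for the boson star equation. Cho, Kwon, Lee and Yang \cite{CKLY}, and Cloos \cite{Cl}, treated the massive Dirac--Hartree equation in $\R^3$; for the full Maxwell--Dirac system see \cite{HIS}. In $\R^2$, Kwon, Lee and Yang \cite{KLY} handled the semi-relativistic Hartree equation, and Lee and Yang \cite{LY} recently handled the massive version of \eqref{DH}. The paper \cite{LY} is the closest to ours. Its introduction lists the massless case as an open direction, because free waves then decay only like $t^{-1/2}$, and suggests vector field methods. For massless Dirac equations in the plane, linear scattering is known for cubic terms with a null form \cite{BC,DL}. The density $|\psi|^2$ is not such a form.

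In fact \eqref{DH} lies slightly beyond the scattering-critical case. A free wave concentrates on a ring of radius $t$ and width $O(1)$, with charge of order $t^{-1}$ per unit length. The Coulomb potential of a charged wire is logarithmically large, so on this ring $V$ has size $t^{-1}\log t$. For positive mass it has size $t^{-1}$.

To state our result, fix $0<\mu\le\frac15$ and define
\[
W(n)=\exp\big(\mu\log^2(3+|n|)\big),\qquad
\|f\|_X=\|f\|_{H^2}+\|\jp{x}f\|_{H^1}+\|W(J)f\|_{L^2}.
\]
The space $X$ grows as $\mu$ decreases, so the upper bound on $\mu$ is no restriction.

\begin{thm}\label{main}
There is $\overline\ve=\overline\ve(\mu)>0$ such that the following holds whenever $\|\psi_0\|_X\le\ve_0\le\overline\ve$.

$(i)$ Equation \eqref{DH} has a unique global solution $\psi\in C(\R;X)$, and
\begin{equation}\label{decay}
\|\psi(t)\|_{L^\infty}\les\ve_0\jp{t}^{-1/2},\qquad
\|\nabla\psi(t)\|_{L^2}\les\ve_0+\ve_0^3\log(2+|t|).
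\end{equation}

$(ii)$ There is a continuous function $U:\R\times\T\to\C$ with
\begin{equation}\label{Ubounds}
\|U\|_{L^2}=\|\psi_0\|_{L^2},\qquad |U(q,\theta)|^2+\big|\p_\theta|U(q,\theta)|^2\big|\les\ve_0^2\jp{q}^{-7/6},
\end{equation}
such that $\psi_{\rm as}(t,x)=r^{-1/2}e^{-iB(t,r-t,\theta)}U(r-t,\theta)e_+(\theta)$ satisfies, for $t\ge1$,
\begin{equation}\label{scatter}
\|(\psi-\psi_{\rm as})(t)\|_{L^2}+t^{1/2}\|(\psi-\psi_{\rm as})(t)\|_{L^\infty(|x|\ge t/2)}\les\ve_0t^{-1/50}.
\end{equation}
With $M(\theta)=\int_\R|U(q,\theta)|^2dq$, the phase correction is
\begin{equation}\label{phase}
\left\{\begin{aligned}
B(t,q,\theta)&=\lambda M(\theta)(\log t)^2+\lambda\Phi(q,\theta)\log t,\\
\Phi(q,\theta)&=2\int_\R\log\frac{8}{|q-q'|}\,|U(q',\theta)|^2dq'
+\int_{-\pi}^{\pi}\frac{M(\theta+\alpha)-M(\theta)}{2|\sin(\alpha/2)|}\,d\alpha .
\end{aligned}\right.
\end{equation}
The symmetry $\psi(t)\mapsto\sigma^2\overline{\psi(-t)}$ gives the corresponding statement as $t\to-\infty$.
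\end{thm}

In particular the rate $t^{-1/2}$ is attained by every nonzero solution. The dependence of $B$ on $q$ produces effects that are absent for positive mass.

\begin{cor}\label{growth}
Let $\psi\neq0$ be as in Theorem \ref{main}, and let $D=-i\nabla$. Then
\[
\liminf_{t\to\infty}\frac{\|\nabla\psi(t)\|_{L^2}}{\log t}\ge\frac{2\pi}{\sqrt3}\|U\|_{L^6}^3>0,
\qquad
\liminf_{t\to\infty}\|\Pi_\pm(D)\psi(t)\|_{L^2}>0
\]
for both signs, even if $\Pi_-(D)\psi_0=0$. Moreover, there are no $\varphi\in L^2$ and unitary matrices $\mathcal U(t,\xi)$ such that $\|\psi(t)-\mathcal U(t,D)\varphi\|_{L^2}\to0$.
\end{cor}

\begin{rem}
A sufficient condition on the data which does not refer to rotations follows from
\[
\|f\|_X\les\big\|e^{\log^2(3+|x|)}f\big\|_{L^2}+\big\|e^{\log^2(3+|\xi|)}\widehat f\,\big\|_{L^2}.
\]
To see this, let $P_n$ be the projection onto $\{J=n\}$ and let $R=\frac12|n|^{1/2}$. The Bessel function of order $k\ge0$ is bounded by $(z/2)^k/k!$, so $1_{|x|\le R}P_n1_{|D|\le R}$ has norm $O(e^{-c|n|})$. The parts of $f$ with $|x|>R$ or $|\xi|>R$ gain the factor $e^{-\log^2(3+R)}$, and $\mu<\frac14$. Thus $X$ contains all Gaussian wave packets and the compactly supported functions of every Gevrey class. It does not contain every Schwartz function. We do not know whether $W$ can be replaced by a power of $\jp{n}$.
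\end{rem}

Our argument has a parallel in the mechanism of \cite{CKLY}. There the spinor is split by the Dirac projections. Interactions of opposite signs are weakened by the identity $\Pi_+\Pi_-=0$. The density formed by equal signs has a cancellation in its time derivative \cite[Section 3]{CKLY}, and only such densities enter the phase. We work in physical space, with $\Pi_\pm(x)$ in place of $\Pi_\pm(D)$. The potential cancels in the equation for $|u|^2$ along outgoing rays, and what remains is a product of $u$ with the small component $v$. Integration along rays is classical for wave equations, see for instance \cite{LR}, and a physical-space approach to long-range Dirac equations on the line is given in \cite{CL}. The better decay of $\Pi_-(x)\psi$ is also used in \cite{DL}. We derive it from scaling and rotation alone, in the manner of Klainerman and Sideris \cite{KS}.

The new difficulty is the logarithm in $V$. A direct energy estimate has the form $E'\les\ve^2t^{-1}(\log t)E$ and allows the growth $\exp(C\ve^2\log^2t)$, which is faster than any power. Our bootstrap meets this problem in three places. For the scaling field we remove the logarithm by the equation for $|u|^2$. For low frequencies we use a commutator estimate in $\dot H^{-1/3}$, which sees only the oscillation of $V$. For rotations we allow a growth $\exp(c\log^2t)$ with small $c$, and the weight $W$ then confines the solution to angular momenta below a small power of $t$. Trading regularity against growth in this way is familiar from Landau damping \cite{MV}.

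Section \ref{sec2} sets up the bootstrap and proves decay with a small loss. Section \ref{sec3} removes the loss by the null structure. In Section \ref{sec4} we deduce Theorem \ref{main} and Corollary \ref{growth} from an energy estimate and an asymptotic estimate. These are proved in Sections \ref{sec5} and \ref{sec6}.

\subsection{Notations}

\noindent$\bullet$ Implicit constants may depend on $\mu$, but not on time or on the solution. We write $\jp{a}=(1+|a|^2)^{1/2}$, $\T=\R/2\pi\Z$, $q=r-t$ and $\p_+=\p_t+\p_r$.

\noindent$\bullet$ $\|\cdot\|_p$ is the norm of $L^p(\R^2)$. Amplitudes such as $u$ and $v$ are measured with $dr\,d\theta$, and are also viewed as functions of $(t,q,\theta)$.

\noindent$\bullet$ $P_n=\frac1{2\pi}\int_\T e^{-in\alpha}e^{i\alpha J}d\alpha$. The operator $e^{i\alpha J}$ is a rotation of $\R^2$ followed by a constant unitary matrix. Hence $P_n$ is a contraction on $L^p$, on $H^s$, and for the norm $Y$ defined below.

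\section{Function space and time decay}\label{sec2}

\subsection{Decay under the a priori assumption}
From now on we translate time so that the data are given at $t=3$. Put
\[
\de=10^{-3},\qquad \Gamma=(x-t\sigma)\cdot\nabla,\qquad G(t)=\exp\big(\tfrac1{16}\mu\de^2\log^2t\big),
\]
and
\[
\|\psi\|_{\Sigma_T}=\sup_{3\le t\le T}\Big[t^{-\de}\big(\|\psi\|_{H^2}+\|\psi\|_{\dot H^{-1/3}}+\|\Gamma\psi\|_2\big)+G(t)^{-1}\|W(J)\psi\|_2\Big].
\]
Let $\psi\in C([3,T];X)$ be a solution with
\begin{equation}\label{apriori}
\|\psi\|_{\Sigma_T}\le\ve_1\le1 .
\end{equation}
All statements on $\psi$ in Sections \ref{sec2} and \ref{sec3} assume \eqref{apriori} and $3\le t\le T$. By interpolation, each $J^k\psi$ is continuous in $(t,x)$. Conservation of charge gives $\|\psi\|_2\les\ve_1$. If $|n|\ge t^{\de/2}$, then $G(t)\le W(n)^{1/4}$. Hence, for every $A>0$,
\begin{equation}\label{high}
\|P_n\psi\|_2\les_A\ve_1\jp{n}^{-A}t^{-A}\quad\text{for }|n|\ge t^{\de/2},
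\qquad \|J\psi\|_2\les\ve_1t^{\de/2}.
\end{equation}

Choose a smooth nondecreasing function $\vartheta$ equal to $0$ on $(-\infty,\frac14]$ and to $\frac\pi2$ on $[\frac12,\infty)$. Let $\chi=\sin\vartheta(r/t)$ and $\widetilde\chi=\cos\vartheta(r/t)$, and define
\[
w=\chi u,\qquad \psi^\sharp=r^{-1/2}w\,e_+,\qquad
\psi^\flat=r^{-1/2}(\widetilde\chi u\,e_++v\,e_-).
\]
We extend $w$ by zero to $r\le0$. Note that $\psi^\flat=\psi-(1-\widetilde\chi)\Pi_+(x)\psi$. So $\psi\mapsto\psi^\flat$ is multiplication by a smooth matrix of norm at most one, homogeneous of degree zero in $(t,x)$. It commutes with $J$ and is bounded on $H^2$ uniformly for $t\ge3$. Also
\begin{equation}\label{split}
|J^k\psi|^2=r^{-1}|\Omega^kw|^2+|J^k\psi^\flat|^2,\qquad |\psi-\psi^\sharp|\le|\psi^\flat| .
\end{equation}

\begin{lemma}[Localization near the cone]\label{loc}
For all $Q>0$,
\begin{gather}
\|\jp{q}\nabla\psi\|_2+\|\jp{q}\p_rw\|_{L^2(drd\theta)}+t\|\nabla\psi^\flat\|_2\les\ve_1t^\de,\label{KSest}\\
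\|\psi\|_{L^2(\jp{q}\ge Q)}\les\ve_1t^\de Q^{-1/4}.\label{tail}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{polarD}, the components of $r^{1/2}\Gamma\psi$ along $e_+$ and $e_-$ are
\[
q\,\p_ru-\tfrac12u+\tfrac tr\Lambda v\qquad\text{and}\qquad (r+t)\p_rv-\tfrac12v-\tfrac tr\Lambda u .
\]
By \eqref{high}, the functions $q\p_ru$ and $(r+t)\p_rv$ are therefore $O(\ve_1t^\de)$ in $L^2(r\ge t/8)$. In this region $|q|+t\les r$, and $|q|\ge t/2$ on the support of $\widetilde\chi$. All other terms in the derivatives in \eqref{KSest} carry a factor $O(r^{-1})$ and at most one $\Omega$. Together with the $H^1$ bound, this proves \eqref{KSest} on $r\ge t/8$.

Let $\zeta(r/t)$ be a cutoff equal to $1$ for $r\le t/8$ and to $0$ for $r\ge t/4$. Then
\[
t\|\nabla(\zeta\psi)\|_2=t\|\sigma\cdot\nabla(\zeta\psi)\|_2\le\|\Gamma(\zeta\psi)\|_2+\tfrac t4\|\nabla(\zeta\psi)\|_2,
\]
and $\|\Gamma(\zeta\psi)\|_2\les\|\Gamma\psi\|_2+\|\psi\|_2$. Since $\psi^\flat=\psi$ and $w=0$ for $r\le t/4$, \eqref{KSest} follows.

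In \eqref{tail} we may assume $Q\ge1$. Let $\eta_\ell$ be a standard mollifier supported in the disc of radius $\ell=\frac12Q^{3/4}$. Then
\[
\|\psi-\eta_\ell*\psi\|_{L^2(\jp{q}\ge Q)}\les\ell\|\nabla\psi\|_{L^2(\jp{q}\ge Q/2)},\qquad
\|\eta_\ell*\psi\|_2\les\ell^{-1/3}\|\psi\|_{\dot H^{-1/3}}.
\]
Both terms are $O(\ve_1t^\de Q^{-1/4})$.
\end{proof}

\begin{prop}[Decay with a loss]\label{lossy}
For $0\le k\le5$,
\begin{gather}
|\Omega^kw|\les\ve_1t^{4\de}\jp{q}^{-3/5},\label{wlossy}\\
\|J^k\psi^\flat\|_\infty\les\ve_1t^{-1+5\de},\qquad \|J^k\psi^\flat\|_2\les\ve_1t^{-1/6+5\de}.\label{flat}
\end{gather}
\end{prop}

\begin{proof}
Write $w=\sum_nw_n(t,r)e^{in\theta}$. Fix $r$, put $Q=\jp{q}$, and let $I$ be the interval of length $Q/2$ centered at $r$. The one-dimensional Sobolev inequality and \eqref{KSest} give
\[
|w_n(t,r)|^2\les\|w_n\|_{L^2(I)}\big(Q^{-1}\|w_n\|_{L^2(I)}+\|\p_rw_n\|_{L^2(I)}\big)\les\ve_1t^\de Q^{-1}\|w_n\|_{L^2(I)} .
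\]
By \eqref{tail}, $\|w_n\|_{L^2(I)}\les(\ve_1t^\de Q^{-1/4})^{4/5}\|P_n\psi\|_2^{1/5}$. Hence $|w_n|\les\ve_1t^\de Q^{-3/5}$, and \eqref{high} gives an extra factor $\jp{n}^{-10}$ when $|n|\ge t^{\de/2}$. Since $\sum_{|n|\le t^{\de/2}}\jp{n}^5\les t^{3\de}$, we get \eqref{wlossy}.

Applying Bernstein's inequality to the frequencies below $t^{-2}$, above $t^2$, and to each dyadic block in between, we have
\[
\|\psi^\flat\|_\infty\les(\log t)\|\nabla\psi^\flat\|_2+t^{-2}\|\psi^\flat\|_{H^2}\les\ve_1t^{-1+2\de}.
\]
The set $\jp{q}\le t^{2/3}$ has area $O(t^{5/3})$. Using \eqref{tail} outside it, we get $\|\psi^\flat\|_2\les\ve_1t^{-1/6+2\de}$. Both bounds pass to $P_n\psi^\flat$, and summing over $|n|\le t^{\de/2}$ costs $t^{3\de}$. The other modes are negligible by \eqref{high} and $\|f\|_\infty^2\les\|f\|_2\|f\|_{H^2}$.
\end{proof}

\subsection{Estimates for the Hartree term}
Define
\[
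\cN(f_1,f_2,f_3)=\lambda\big(|x|^{-1}*(f_2^\dagger f_3)\big)f_1,\qquad
\|f\|_Y=\big\||x|^{-1}*|f|^2\big\|_\infty^{1/2},
\]
and $\|f\|_Z=\|f\|_Y+\|J^4f\|_Y$. The quantity $\|\cdot\|_Y$ is a norm, being a supremum of weighted $L^2$ norms. Recall that $\nabla|x|^{-1}*$ is a constant multiple of the Riesz transform, so it is bounded on $L^p$ for $1<p<\infty$.

\begin{lemma}\label{tri}
We have $\|f\|_Y^2\les\|f\|_2\|f\|_\infty$. For each $j\in\{1,2,3\}$,
\[
\big\|\big(|x|^{-1}*(|f_2||f_3|)\big)f_1\big\|_2\le\|f_j\|_2\prod_{i\ne j}\|f_i\|_Y .
\]
\end{lemma}

\begin{proof}
Splitting the kernel at radius $R$ gives $\|f\|_Y^2\les R\|f\|_\infty^2+R^{-1}\|f\|_2^2$, and we optimize in $R$. The case $j=1$ is the Cauchy--Schwarz inequality. For $j=2$ we test against $h\in L^2$ and bound the resulting double integral by
\[
\Big(\iint\frac{|h(x)|^2|f_3(y)|^2}{|x-y|}\,dxdy\Big)^{1/2}\Big(\iint\frac{|f_1(x)|^2|f_2(y)|^2}{|x-y|}\,dxdy\Big)^{1/2}.
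\]
This is at most $\|h\|_2\|f_3\|_Y\|f_1\|_Y\|f_2\|_2$. The case $j=3$ is symmetric.
\end{proof}

\begin{lemma}[Leibniz rule for the weight]\label{leib}
Write $W=W(J)$. For $f_1,f_2,f_3\in X$,
\begin{multline*}
\big\|W\cN(f_1,f_2,f_3)-\cN(Wf_1,f_2,f_3)-\cN(f_1,Wf_2,f_3)-\cN(f_1,f_2,Wf_3)\big\|_2\\
\les\sum_{j=1}^3\|\jp{J}^{-1/2}Wf_j\|_2\prod_{i\ne j}\|f_i\|_Z .
\end{multline*}
Moreover $\|f\|_Z\les\|f\|_X$.
\end{lemma}

\begin{proof}
By Lemma \ref{tri}, $\|P_nf\|_Y\les W(n)^{-1/2}\|f\|_X$, which gives the last claim. By density we may now assume that each $f_j$ has finitely many modes. We first show
\begin{equation}\label{Wdiff}
|W(n+m)-W(n)|\les\jp{m}^2\jp{n}^{-1/2}W(n)\qquad\text{for }|m|\le2|n| .
\end{equation}
If $|m|\le\jp{n}^{1/2}$, this follows from the mean value theorem, since $|(\log W)'(s)|\les\jp{s}^{-1/2}$. Otherwise the left side is at most $W(3n)\les\jp{n}^{2\mu\log3}W(n)\le\jp{n}^{1/2}W(n)$, which again suffices.

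The function $\cN(P_{n_1}f_1,P_{n_2}f_2,P_{n_3}f_3)$ lies in the range of $P_{n_1-n_2+n_3}$. So the expression to be estimated has the symbol
\[
c=W(n_1-n_2+n_3)-W(n_1)-W(n_2)-W(n_3).
\]
Put $b_j=\jp{n_j}^{-1/2}W(n_j)\prod_{i\ne j}\jp{n_i}^2$. If $|n_j|$ is the largest of the three, then $|W(n_1-n_2+n_3)-W(n_j)|\les b_j$ by \eqref{Wdiff}, and $W(n_i)\le b_i$ for $i\ne j$. Thus $c=c_1+c_2+c_3$ with real $c_j$ and $|c_j|\les b_j$.

In the term with $c_j$, fix the two indices $n_i$ with $i\neq j$, and carry out the sum over $n_j$ inside the $j$-th argument. By orthogonality and Lemma \ref{tri}, this term is bounded by
\[
C\|\jp{J}^{-1/2}Wf_j\|_2\prod_{i\ne j}\sum_n\jp{n}^2\|P_nf_i\|_Y .
\]
It remains to note that $\|P_nf\|_Y\les\jp{n}^{-4}\|f\|_Z$.
\end{proof}

The next lemma shows that the logarithm in the potential of a ring does not appear in its oscillation. We measure the oscillation by
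\[
\cD h(x)=\Big(\int_{\R^2}\frac{|h(x+y)-h(x)|^2}{|y|^{8/3}}\,dy\Big)^{1/2}.
\]

\begin{lemma}[Potential of a ring]\label{ring}
Let $t\ge3$, $|f|\le r^{-1}\jp{q}^{-13/12}1_{r\ge t/4}$ and $h=|x|^{-1}*f$. Then
\[
\|h\|_\infty\les t^{-1}\log t,\qquad \cD h\les t^{-1}\jp{q}^{-1/3}.
\]
\end{lemma}

\begin{proof}
A circle meets a disc of radius $R$ in an arc of length at most $2\pi R$. So for any function $a\ge0$,
\begin{equation}\label{arc}
\int_{|y-x|\le R}a(|y|-t)\,dy\les R\int_{|q'-q|\le R}a(q')\,dq' .
\end{equation}
Decompose $|x|^{-1}=\sum_{R\in2^\Z}K_R$ smoothly, with $K_R$ supported where $|x|\sim R$, and let $h_R=K_R*f$. By \eqref{arc},
\begin{equation}\label{hR}
|h_R|+R|\nabla h_R|\les t^{-1}\min(1,R/\jp{q}).
\end{equation}
For $R\ge t$ we also have $|h_R|\les R^{-1}\|f\|_1\les R^{-1}$. Summing over $R$ gives the first bound.

Fix $x$ and let $Q=\jp{q}$. If $R\ge Q$, then $|h_R(x+y)-h_R(x)|\les t^{-1}\min(1,|y|/R)$, so $\cD h_R(x)\les t^{-1}R^{-1/3}$. Now let $R<Q$. For $|y|\le Q/2$ the same difference has an extra factor $R/Q$, and contributes $t^{-1}Q^{-1/3}(R/Q)^{2/3}$. For $|y|>Q/2$ the term $h_R(x)$ contributes $t^{-1}Q^{-1/3}(R/Q)$. Finally, \eqref{arc} and \eqref{hR} give $\int_{|y|\le R'}|h_R(x+y)|^2dy\les t^{-2}R'R$. Summing over dyadic $R'\gtrsim Q$, we see that the term $h_R(x+y)$ contributes $t^{-1}Q^{-1/3}(R/Q)^{1/2}$. The sum of these bounds over $R$ is $O(t^{-1}Q^{-1/3})$.
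\end{proof}

\begin{lemma}[Hardy inequality for a circle]\label{hardy}
We have $\||q|^{-1/3}g\|_2\les\|g\|_{\dot H^{1/3}}$, uniformly in $t$.
\end{lemma}

\begin{proof}
Integrating along rays from infinity gives $\int_{|x|=r}|g|^2\le2\|g\|_2\|\nabla g\|_2$ for every $r$. So the Littlewood--Paley pieces of $g$ satisfy $\|g_N\|_{L^2(|q|\le Q)}\les\min(1,QN)^{1/2}\|g_N\|_2$, and
\[
Q^{-1/3}\|g\|_{L^2(|q|\le Q)}\les\sum_{N\in2^\Z}\min\big((QN)^{-1/3},(QN)^{1/6}\big)N^{1/3}\|g_N\|_2 .
\]
Take the $\ell^2$ norm over $Q\in2^\Z$ and use Young's inequality.
\end{proof}

\section{Null structure}\label{sec3}

We now remove the powers of $t^\de$ from \eqref{wlossy}. By \eqref{system},
\begin{equation}\label{transport}
\p_+w+iVw=F,\qquad F=r^{-1}\chi\Lambda v+(\p_+\chi)u .
\end{equation}
Since $\p_+\chi=t^{-2}(t-r)\vartheta'(r/t)\widetilde\chi$, the source $F$ involves only $\psi^\flat$. By \eqref{flat},
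\begin{equation}\label{Fbound}
|\Omega^kF|\les r^{-1/2}1_{r\ge t/4}\sum_{j\le k+1}|J^j\psi^\flat|\les\ve_1t^{-3/2+5\de},\qquad 0\le k\le4 .
\end{equation}
As $V$ is real, it drops out of the equation for the density:
\begin{equation}\label{density}
\p_+|w|^2=2\operatorname{Re}(\overline wF).
\end{equation}

\begin{lemma}\label{dens}
For $0\le k\le4$,
\begin{equation}\label{densbound}
\big|\p_+\Omega^k|w|^2\big|\les\ve_1^2t^{-3/2+9\de}\jp{q}^{-3/5},\qquad
\big|\Omega^k|w|^2\big|\les\ve_1^2\jp{q}^{-7/6}.
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{density}, \eqref{wlossy} and \eqref{Fbound}. Put $t_q=3\jp{q}^2$. Since $\frac35-8\de>\frac7{12}$, \eqref{wlossy} gives
\begin{equation}\label{early}
|\Omega^kw|\les\ve_1\jp{q}^{-7/12}\qquad\text{for }t\le t_q .
\end{equation}
This proves the second bound for $t\le t_q$. For $t>t_q$ we integrate the first bound from $t_q$ to $t$ with $q$ and $\theta$ fixed. The integral is $O(\ve_1^2\jp{q}^{-8/5+18\de})$.
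\end{proof}

Write $V=V^\sharp+V^\flat$, where $V^\sharp=\lambda|x|^{-1}*(r^{-1}|w|^2)$ and $V^\flat=\lambda|x|^{-1}*|\psi^\flat|^2$.

\begin{lemma}\label{sharp}
For $0\le k\le4$,
\begin{gather}
\|J^k\psi^\flat\|_Y^2+\|\psi^\flat\|_4^2+\|\Omega^kV^\flat\|_\infty\les\ve_1^2t^{-9/8},\label{flatY}\\
\|\psi\|_\infty\les\ve_1t^{-1/2},\qquad \|\psi\|_Y^2+\|\Omega^kV\|_\infty\les\ve_1^2t^{-1}\log t,\label{Vbound}\\
\|\psi\|_Z^2\les\ve_1^2t^{-1}(\log t)^{17}.\label{Zbound}
\end{gather}
\end{lemma}

\begin{proof}
The operator $\Omega$ commutes with convolution by $|x|^{-1}$, and $\Omega(f^\dagger g)=f^\dagger Jg-(Jf)^\dagger g$. So \eqref{flatY} follows from \eqref{flat} and Lemma \ref{tri}, because $\frac76-10\de>\frac98$. The bound on $\|\psi\|_\infty$ follows from \eqref{split}, \eqref{flat} and \eqref{densbound}. Lemmas \ref{dens} and \ref{ring} bound $\Omega^kV^\sharp$, and $\|\psi\|_Y^2=\|V\|_\infty$. This proves \eqref{Vbound}.

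Apply $\Omega^k$ to \eqref{transport}. The term $iV\Omega^kw$ does not change the modulus, so along each outgoing ray
\[
\p_+|\Omega^kw|\les\ve_1^2\frac{\log t}{t}\sum_{j<k}|\Omega^jw|+\ve_1t^{-3/2+5\de}.
\]
Starting from \eqref{early} and arguing by induction on $k$, we find
\[
|\Omega^kw|\les\ve_1(\log t)^{2k}\jp{q}^{-7/12},\qquad 0\le k\le4 .
\]
Now \eqref{split}, Lemma \ref{ring} and \eqref{flatY} give \eqref{Zbound}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec4}

The theorem is a consequence of the next two propositions.

\begin{prop}[Weighted energy estimates]\label{energy}
Let $\psi\in C([3,T];X)$ be a solution which satisfies \eqref{apriori} and $\|\psi(3)\|_X\le\ve_0$. Then for $3\le t\le T$,
\begin{align}
\|\nabla\psi\|_2&\les\ve_0+\ve_1^3\log t,\qquad \|\psi\|_{H^2}\les\ve_0+\ve_1^3t^\de,\label{E1}\\
\|\psi\|_{\dot H^{-1/3}}&\les\ve_0+\ve_1^3t^\de,\label{E2}\\
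\|\Gamma\psi\|_2&\les\ve_0+\ve_1^3t^\de,\label{E3}\\
\|W(J)\psi\|_2&\les\ve_0+\ve_1^3G(t).\label{E4}
\end{align}
\end{prop}

\begin{prop}[Asymptotics along rays]\label{asym}
Suppose that \eqref{apriori} holds for all $T$ with $\ve_1\les\ve_0$. Then there is a continuous $U$ satisfying \eqref{Ubounds} such that, with $B$ given by \eqref{phase},
\begin{equation}\label{wlimit}
\big|e^{iB(t,q,\theta)}w(t,q,\theta)-U(q,\theta)\big|\les\ve_0t^{-1/50}\jp{q}^{-13/24}
\end{equation}
for all $t\ge3$, $q\in\R$ and $\theta\in\T$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
The free flow is a strongly continuous group on $X$, because it commutes with $J$ and $[\sigma\cdot\nabla,x_j]=\sigma^j$. For $f_2,f_3\in H^2$, the function $|x|^{-1}*(f_2^\dagger f_3)$ is bounded and its gradient lies in $H^2$. With Lemmas \ref{tri} and \ref{leib}, this shows that $\cN$ is bounded from $X^3$ to $X$. Picard iteration gives a unique local solution, which continues as long as its $X$ norm stays bounded. The equation $(\p_t+\sigma\cdot\nabla+iV)(x_j\psi)=\sigma^j\psi$ shows that $\|\jp{x}\psi\|_{H^1}$ stays bounded on a finite interval if $\|\psi\|_{H^2}$ does. So it is enough to bound $\|\psi\|_{\Sigma_T}$.

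This norm is continuous in $T$ and is $O(\ve_0)$ at $T=3$. By Proposition \ref{energy}, \eqref{apriori} implies $\|\psi\|_{\Sigma_T}\le C_0(\ve_0+\ve_1^3)$ for a large constant $C_0$. Take $\ve_1=4C_0\ve_0$, and $\overline\ve$ so small that $\ve_1^3\le\ve_0\le1$. Then \eqref{apriori} improves by a factor $\frac12$, and so it holds for all $T$. Now \eqref{decay} follows from \eqref{Vbound} and \eqref{E1}. Negative times follow from the symmetry in the theorem, which sends the mode $n$ to $-n-1$ and is bounded on $X$.

By \eqref{split}, $|\psi-\psi_{\rm as}|\le|\psi^\flat|+r^{-1/2}|e^{iB}w-U|$. So \eqref{flat} and \eqref{wlimit} give \eqref{scatter} in the translated time. Undoing the translation shifts $U$ and $\Phi$ by $3$ in $q$, and changes $B$ by $O(t^{-1}\log(2+t+|q|))$. By \eqref{Ubounds}, this does not affect \eqref{scatter}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{growth}]
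Let $\nu_t$ be the spectral measure of $(\log t)^{-1}\sigma\cdot D$ in the state $\psi(t)$. We compute its limit. For large $t$ and $|s|\le1$, put $f(s)=r^{-1/2}w(t,q-s,\theta)e_+$. By \eqref{polarD} and \eqref{high}, $\|(\p_s+\sigma\cdot\nabla)f\|_2\les t^{-1+\de}$. With \eqref{flat} this gives $e^{-is\sigma\cdot D}\psi(t)=f(s)+o(1)$ in $L^2$ as $t\to\infty$. Take $s=y/\log t$ with $y\in\R$ fixed. By \eqref{wlimit},
\[
\int e^{-iyz}d\nu_t(z)=\iint\overline{U(q,\theta)}\,U(q-s,\theta)\,e^{i\lambda(\log t)(\Phi(q,\theta)-\Phi(q-s,\theta))}dq\,d\theta+o(1).
\]
Let $\varrho=|U|^2$, and let $\cH$ be the Hilbert transform in $q$. Then $\Phi$ is locally absolutely continuous in $q$, with $\p_q\Phi=-2\pi\cH\varrho$. By continuity of translations in $L^2$ and dominated convergence, the right side tends to $\iint\varrho\,e^{-2\pi i\lambda y\cH\varrho}$. By L\'evy's continuity theorem, $\nu_t$ converges weakly to the image $\nu$ of $\varrho\,dq\,d\theta$ under the map $2\pi\lambda\cH\varrho$.

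The operator $\cH$ is antisymmetric, so $\int\varrho\,\cH\varrho\,dq=0$. The function $(\varrho+i\cH\varrho)^3$ belongs to the Hardy space $H^1$ of the upper half-plane, so its integral vanishes. Taking the real part gives $3\int\varrho(\cH\varrho)^2dq=\int\varrho^3dq$. Therefore
\[
\int z\,d\nu=0,\qquad \int z^2d\nu=\frac{4\pi^2}{3}\|U\|_{L^6}^6>0 .
\]
In particular $\nu$ gives positive mass to both open half-lines. The two inequalities now follow from lower semicontinuity under weak convergence. Finally, if $\psi(t)-\mathcal U(t,D)\varphi\to0$ in $L^2$, then $\|1_{|D|>c\log t}\psi(t)\|_2\to0$ for every $c>0$. This would force $\nu$ to be supported at $0$.
\end{proof}

\section{Proof of Proposition \ref{energy}}\label{sec5}

\subsection{Outline}
The potential is real and bounded. So if $\varphi\in C_tL^2$ solves $(\p_t+\sigma\cdot\nabla+iV)\varphi=f$ in the sense of distributions, then
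\begin{equation}\label{L2}
\|\varphi(t)\|_2\le\|\varphi(3)\|_2+\int_3^t\|f(s)\|_2\,ds .
\end{equation}
Thus only commutators with $V$ have to be estimated. For \eqref{E1}--\eqref{E3} we bound them by $\ve_1^3t^{-1+\de}$, with no logarithm. For \eqref{E4} the bound $\ve_1^3t^{-1}(\log t)G(t)$ is enough, since it is a constant multiple of $\ve_1^3G'(t)$. The data are controlled in $\dot H^{-1/3}$ by $\|f\|_{\dot H^{-1/3}}\les\|f\|_{3/2}\les\|\jp{x}f\|_2$.

\subsection{Estimates for \eqref{E1} and \eqref{E2}}
By \eqref{Vbound},
\[
\|(\nabla V)\psi\|_2\les\|\psi\|_4^2\|\psi\|_\infty\le\|\psi\|_2\|\psi\|_\infty^2\les\ve_1^3t^{-1}.
\]
Using $\|\nabla\psi\|_4^2\les\|\psi\|_\infty\|\nabla^2\psi\|_2$ and $\|\psi\|_8^2\les\ve_1^2t^{-3/4}$, we also get
\[
\|(\nabla^2V)\psi\|_2+\|\nabla V\otimes\nabla\psi\|_2\les\|\psi\|_\infty^2\|\nabla\psi\|_2+\|\psi\|_8^2\|\nabla\psi\|_4\les\ve_1^3t^{-1+\de}.
\]
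Now \eqref{L2} gives \eqref{E1}.

For \eqref{E2}, note that $\psi\in C^1_t\dot H^{-1/3}$, since $\jp{x}\p_t\psi\in C_tL^2$. Let $g=|D|^{-2/3}\psi$, so that $\|g\|_{\dot H^{1/3}}=\|\psi\|_{\dot H^{-1/3}}$. With a constant $c>0$,
\begin{align*}
\frac12\frac{d}{dt}\|\psi\|_{\dot H^{-1/3}}^2
&=\operatorname{Im}\int(Vg)^\dagger|D|^{2/3}g\,dx\\
&=c\operatorname{Im}\iint\frac{\big(V(x)g(x)-V(y)g(y)\big)^\dagger\big(g(x)-g(y)\big)}{|x-y|^{8/3}}\,dxdy .
\end{align*}
Write the first factor as $(V(x)-V(y))g(x)+V(y)(g(x)-g(y))$. The second piece gives a real integral and drops out. Hence
\begin{equation}\label{comm}
\frac{d}{dt}\|\psi\|_{\dot H^{-1/3}}^2\les\|g\,\cD V\|_2\|g\|_{\dot H^{1/3}}.
\end{equation}
By Lemmas \ref{dens}, \ref{ring} and \ref{hardy},
\[
\|g\,\cD V^\sharp\|_2\les\ve_1^2t^{-1}\|g\|_{\dot H^{1/3}}.
\]
By Minkowski's inequality, the embedding $\dot H^1\subset\dot B^{1/3}_{6,2}$ and \eqref{flatY},
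\[
\|\cD V^\flat\|_6\les\|V^\flat\|_{\dot B^{1/3}_{6,2}}\les\|\nabla V^\flat\|_2\les\|\psi^\flat\|_4^2\les\ve_1^2t^{-9/8}.
\]
Since $\dot H^{1/3}\subset L^3$, we conclude that $\|g\,\cD V\|_2\les\ve_1^3t^{-1+\de}$. This also shows that $Vg\in\dot H^{1/3}$, which justifies the computation. Integrating \eqref{comm} gives \eqref{E2}.

\subsection{Estimates for \eqref{E3}}
Let $S=t\p_t+x\cdot\nabla$. The equation gives $S\psi=\Gamma\psi-itV\psi$, and $\|tV\psi\|_2\les\ve_1^3\log t$ by \eqref{Vbound}. So $\|S\psi\|_2\les\ve_1t^\de$, and it suffices to prove \eqref{E3} for $S\psi$. By homogeneity of the Dirac operator and of the kernel,
\[
(\p_t+\sigma\cdot\nabla+iV)S\psi=-i(SV+V)\psi,\qquad SV+V=\lambda|x|^{-1}*\big((S+2)|\psi|^2\big).
\]
Use $S=t\p_++q\p_r$ together with \eqref{split} and \eqref{density}. This gives $(S+2)|\psi|^2=\mathcal I_1+\mathcal I_2+\mathcal I_3$, where
\[
\mathcal I_1=(S+2)|\psi^\flat|^2,\qquad
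\mathcal I_2=\frac{2t}{r}\operatorname{Re}(\overline wF),\qquad
\mathcal I_3=\frac1r\p_r\big(q|w|^2\big)=\operatorname{div}\Big(\frac{x}{r^2}\,q|w|^2\Big).
\]

\textbf{Estimate for $\mathcal I_1$.} The map $\psi\mapsto\psi^\flat$ commutes with $S$, so $|\mathcal I_1|\les|\psi^\flat|(|S\psi|+|\psi|)$. By Lemmas \ref{tri} and \ref{sharp},
\[
\|(|x|^{-1}*\mathcal I_1)\psi\|_2\les\|\psi\|_Y\|\psi^\flat\|_Y\big(\|S\psi\|_2+\|\psi\|_2\big)\les\ve_1^3t^{-17/16+\de}(\log t)^{1/2}.
\]

\textbf{Estimate for $\mathcal I_2$.} By the first inequality in \eqref{Fbound}, $|\mathcal I_2|\les|\psi|(|J\psi|+|\psi|)$. So Lemma \ref{tri}, \eqref{Vbound} and \eqref{high} give
\[
\|(|x|^{-1}*\mathcal I_2)\psi\|_2\les\|\psi\|_Y^2\big(\|J\psi\|_2+\|\psi\|_2\big)\les\ve_1^3t^{-1+\de/2}\log t .
\]

\textbf{Estimate for $\mathcal I_3$.} The divergence turns the kernel into a Riesz transform. By \eqref{densbound}, $|q||w|^2\les\ve_1^2\jp{q}^{-1/6}$, and so
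\[
\big\||x|^{-1}*\mathcal I_3\big\|_{12}\les\big\|r^{-1}q|w|^2\big\|_{12}\les\ve_1^2\Big(\int_{t/4}^\infty r^{-11}\jp{q}^{-2}dr\Big)^{1/12}\les\ve_1^2t^{-11/12}.
\]
Also $\|\psi\|_{12/5}\le\|\psi\|_2^{5/6}\|\psi\|_\infty^{1/6}\les\ve_1t^{-1/12}$. Hence $\|(|x|^{-1}*\mathcal I_3)\psi\|_2\les\ve_1^3t^{-1}$.

All three terms are $O(\ve_1^3t^{-1+\de})$, and \eqref{L2} gives \eqref{E3}.

\subsection{Estimates for \eqref{E4}}
With $W=W(J)$ we have
\[
(\p_t+\sigma\cdot\nabla+iV)W\psi=-i\big[W\cN(\psi,\psi,\psi)-\cN(W\psi,\psi,\psi)\big].
\]
By Lemmas \ref{tri}, \ref{leib} and \ref{sharp}, the $L^2$ norm of the right side is at most a constant times
\begin{multline*}
\|\psi\|_Y^2\|W\psi\|_2+\|\psi\|_Z^2\|\jp{J}^{-1/2}W\psi\|_2\\
\les\ve_1^2\frac{\log t}{t}\Big(\|W\psi\|_2+(\log t)^{16}\|\jp{J}^{-1/2}W\psi\|_2\Big).
\end{multline*}
Split the last norm at $|n|=(\log t)^{32}$. Then
\[
(\log t)^{16}\|\jp{J}^{-1/2}W\psi\|_2\le\|W\psi\|_2+(\log t)^{16}W\big((\log t)^{32}\big)\|\psi\|_2\les\ve_1G(t),
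\]
because the coefficient of $\|\psi\|_2$ is $O(e^{C(\log\log t)^2})$. So the source is $O(\ve_1^3G'(t))$ in $L^2$, and \eqref{L2} gives \eqref{E4}. Proposition \ref{energy} is proved.

\section{Modified asymptotic profile}\label{sec6}

We prove Proposition \ref{asym} in three steps.

\smallskip
\textbf{Step 1: the limiting density.} By Lemma \ref{dens}, $|w|^2$ and $\p_\theta|w|^2$ converge uniformly in $(q,\theta)$ as $t\to\infty$. Let $\varrho$ be the limit of $|w|^2$. Then $\varrho$ and $\p_\theta\varrho$ are continuous, and
\[
\varrho+|\p_\theta\varrho|\les\ve_0^2\jp{q}^{-7/6},\qquad
\big||w|^2-\varrho\big|\les\ve_0^2\min\big(\jp{q}^{-7/6},\,t^{-1/2+9\de}\jp{q}^{-3/5}\big).
\]
For $|q|\le\sqrt t$ we take the geometric mean of the last two bounds with weights $\frac78$ and $\frac18$. For $|q|>\sqrt t$ we use \eqref{densbound}. This gives
\begin{equation}\label{rho}
\big||w|^2-\varrho\,1_{|q|\le\sqrt t}\big|\les\ve_0^2t^{-1/24}\jp{q}^{-13/12}1_{r\ge t/4}.
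\end{equation}
Define $M$, $\Phi$ and $B$ as in \eqref{phase}, with $\varrho$ in place of $|U|^2$. These functions are continuous.

\smallskip
\textbf{Step 2: the potential near the cone.} We claim that
\begin{equation}\label{Vasym}
\Big|V-\frac{\lambda}{t}\big(2M(\theta)\log t+\Phi(q,\theta)\big)\Big|\les\ve_0^2t^{-1-1/25}\qquad\text{for }|q|\le\sqrt t .
\end{equation}
By \eqref{flatY}, \eqref{rho} and Lemma \ref{ring},
\begin{equation}\label{Vmain}
V=\lambda\int_{|q'|\le\sqrt t}\frac1s\int_{-\pi}^\pi\frac{\varrho(q',\theta+\alpha)\,d\alpha}{\sqrt{\kappa^2+4\sin^2(\alpha/2)}}\,dq'+O\big(\ve_0^2t^{-1-1/24}\log t\big),
\end{equation}
where
\[
s=\sqrt{(t+q)(t+q')}=t\big(1+O(t^{-1/2})\big),\qquad \kappa=|q-q'|/s\les t^{-1/2}.
\]
For $f\in C^1(\T)$ and $0<\kappa\les1$ we have
\begin{equation}\label{circle}
\int_{-\pi}^\pi\frac{f(\theta+\alpha)\,d\alpha}{\sqrt{\kappa^2+4\sin^2(\alpha/2)}}
=2f(\theta)\log\frac8\kappa+\int_{-\pi}^\pi\frac{f(\theta+\alpha)-f(\theta)}{2|\sin(\alpha/2)|}\,d\alpha+O(\kappa\|f\|_{C^1}).
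\end{equation}
Indeed, if the numerator is $O(|\alpha|)$, setting $\kappa=0$ changes the integral by at most $C\int\min(1,\kappa^2/\alpha^2)\,d\alpha\les\kappa$. This applies to $f(\theta+\alpha)-f(\theta)$, so it remains to treat $f=1$. Write $1=\cos\frac\alpha2+(1-\cos\frac\alpha2)$. The first part gives $2\operatorname{arsinh}(2/\kappa)=2\log(4/\kappa)+O(\kappa)$. The second gives $\int_0^\pi\tan\frac\alpha4\,d\alpha+O(\kappa)=2\log2+O(\kappa)$. This proves \eqref{circle}.

Insert \eqref{circle} into \eqref{Vmain}. The remainder in \eqref{circle} and the replacement of $s$ by $t$ cost $O(\ve_0^2t^{-3/2}\log t)$. Extending the $q'$ integral to $\R$ then costs $O(\ve_0^2t^{-1-1/12}\log t)$. What is left is $\lambda t^{-1}(2M\log t+\Phi)$, and \eqref{Vasym} follows.

\smallskip
\textbf{Step 3: convergence.} Estimate \eqref{Vasym} says that $V-\p_+B=O(\ve_0^2t^{-1-1/25})$. By \eqref{transport}, \eqref{Fbound} and \eqref{densbound}, for $t\ge\max(3,q^2)$,
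\[
\big|\p_+(e^{iB}w)\big|\les\ve_0^3t^{-1-1/25}\jp{q}^{-7/12}+\ve_0t^{-3/2+5\de}\les\ve_0t^{-1-1/25}\jp{q}^{-7/12}.
\]
Hence $e^{iB}w$ converges locally uniformly to a continuous function $U$. We have $|U|^2=\varrho$, so $B$ is indeed given by \eqref{phase}. For $|q|\le\sqrt t$, integration from $t$ to $\infty$ gives
\[
|e^{iB}w-U|\les\ve_0t^{-1/25}\jp{q}^{-7/12}.
\]
For $|q|>\sqrt t$, both $|w|$ and $|U|$ are bounded by $C\ve_0\jp{q}^{-7/12}\le C\ve_0t^{-1/48}\jp{q}^{-13/24}$. This proves \eqref{wlimit}. Finally, \eqref{wlimit}, \eqref{split}, \eqref{flat} and conservation of charge give
\[
\|U\|_{L^2}^2=\lim_{t\to\infty}\big(\|\psi(t)\|_2^2-\|\psi^\flat(t)\|_2^2\big)=\|\psi_0\|_2^2 .
\]
Together with Step 1 this is \eqref{Ubounds}, and Proposition \ref{asym} is proved.

\end{document}
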